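\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\fB}{\mathfrak B}
\newcommand{\q}{\mathfrak q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\wild}{\mathrm{wild}}

\title[Conductors of Jacobi-sum Hecke characters]
{The Conductors of Jacobi-Sum Hecke Characters\\ over Abelian Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L05, 11R18, 11S15, 11G40}
\keywords{Jacobi sums, Hecke characters, conductors, $p$-adic gamma function, root numbers}

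\begin{document}
\begin{abstract}
We determine the conductor of every Jacobi-sum Hecke character of an
abelian number field, at every prime. This completes the solution of a
problem posed by Weil in 1952. Earlier results concern cyclotomic fields,
at odd primes or at levels that are powers of $2$. The wild ramification
is described by a Kummer character built from the $p$-adic log gamma
function, with one further factor at $2$. The proof of this description
uses Gauss-sum identities and congruences in place of the reduction of
Fermat curves. We also obtain the root numbers in odd weight over
cyclotomic fields whose conductor is not a prime power.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Weil52}, Weil proved that Jacobi sums define Hecke characters of
$\Q(\mu_m)$ with conductor dividing $m^2$, and he asked for the exact
conductor. The construction was later extended to abelian number fields
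\cite{Weil74,KL,Anderson}. We compute the conductor in that generality.

Let $\fB$ be the free abelian group on symbols $[s]$, for
$0\ne s\in\Q/\Z$, and put $[0]=0$. For $a=\sum n_s[s]$, write
\[
 \Sigma(a)=\sum n_ss\in\Q/\Z,\qquad r(a)=\sum n_s,
\]
and let $m(a)$ be the common denominator of the $s$ that occur. Put
$\fB^0=\ker\Sigma$. The group $G_\Q$ acts on $\fB$ through the cyclotomic
character.

Let $k$ be an abelian number field such that $G_k$ fixes $a\in\fB^0$.
Let $\q\nmid m(a)$ be a prime of $k$, of norm $Q$, and let $\omega$ be
the Teichm\"uller character at a prime of $\overline\Q$ above $\q$.
To an orbit $\{s,Qs,\dots\}$ of length $d$ attach the Gauss sum
\[
 -\sum_{z\in\F_{Q^d}^\times}\omega(z)^{-(Q^d-1)s}\psi(z),
\]
where $\psi$ is the standard additive character. Let $J_a(\q)$ be the
product of these sums over all orbits, with exponents $n_s$. Then $J_a$
is a Hecke character of $k$. The characters of \cite{Weil52} are the case
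$k=\Q(\mu_m)$ with $m(a)\mid m$.

Fix a prime $p$ and an embedding $\overline\Q\to\overline\Q_p$. The
conductor exponent $f$ of $J_a$ is the same at all places above $p$. Let
$e$ be the ramification index of $p$ in $k$, let $I$ be the inertia group
of $\Q_p$, and let $c:I\to\Z_p^\times$ be the cyclotomic character. Put
$H=c(I\cap G_k)$, so that $I\cap G_k=c^{-1}(H)$. Write $v$ for the
$p$-adic valuation, $\fr s\in[0,1)$ for the fractional part, and
$\beta(s)=\fr s-\frac12$.

Decompose $s=s_p+s'$ into its $p$-primary and prime-to-$p$ parts, and put
$a_p=\sum n_s[s_p]$. If $s_p$ has order $p^h>1$, put
\[
 \tau(s)=\sum_{i=1}^{h-1}\frac{\beta(p^is')}{p^i}
          +\frac{\beta(p^hs')}{(p-1)p^{h-1}}.
\]
Put $\tau(s)=0$ if $s_p=0$, and $\tau(a)=\sum n_s\tau(s)$.

For $x\in\Q_p\setminus\Z_p$, Diamond's log gamma function is
\[
 G_p(x)=(x-\tfrac12)\log x-x+\sum_{j\ge2}\frac{B_j}{j(j-1)x^{j-1}},
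\]
where $\log p=0$ and the $B_j$ are the Bernoulli numbers. For a
$p$-primary element $b=\sum n_s[s]$, with $x=\fr s$, define
\[
 A(b)=\tfrac12n_{1/2}+\sum n_sv(x)(x-\tfrac12),\qquad
 B(b)=\sum n_sG_p(x),\qquad
 C(b)=\sum\nolimits'n_s(x-\tfrac12).
\]
For $p=2$, the last sum is over those $x$ whose numerator is $3$ modulo
$4$. For odd $p$ we put $C=0$, and $n_{1/2}=0$. Finally, put
\[
 a_0=[\tfrac14]+[\tfrac12]-[\tfrac34].
\]

\begin{theor}[Conductor formula]\label{thm:main}
Define $f^\wild$ by \textup{(a)--(d)} below. If $f^\wild>0$, then
$f=f^\wild$. Otherwise $f=0$ if $e\tau(a)\in\Z$, and $f=1$ if not.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p$ is odd and $\mu_p\not\subset k$, then $f^\wild=0$.
\item Let $p$ be odd and $\mu_p\subset k$, so that $H=1+p^n\Z_p$ with
$n\ge1$. Put $A=A(a_p)$, $B=B(a_p)$ and $h=\max\{-v(A),-v(B)\}$. Then
\[
 f^\wild=\begin{cases}
 p^{n-1}(p+1),&h=n,\\
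 2p^h,&0<h<n,\ v(A+B)=-h,\\
 p^{h-1}(p+1),&0<h<n,\ v(A+B)>-h,\\
 2,&h=v(B)=0,\\
 0,&\text{otherwise.}
 \end{cases}
\]
\item Let $p=2$ and $H=1+2^n\Z_2$ with $n\ge2$. Let $\epsilon\in\{0,1\}$
be the parity of $r(a_2)$, and evaluate $A,B,C$ at $a_2-\epsilon a_0$.
Let $u$ be the largest of the following numbers whose condition holds:
\[
 \begin{array}{ll@{\qquad}ll}
 1-v(2C-A)&\text{if }v(2C-A)\le1-n,&
 \frac12-v(A)&\text{if }v(A)\le-2,\\[1mm]
 1-v(B)&\text{if }v(B)\le0,&\frac32&\text{if }\epsilon=1.
 \end{array}
\]
Then $f^\wild=2^j(1+u-j)$, where $j=\min\{\lfloor u\rfloor,n-1\}$.
If no condition holds, then $f^\wild=0$.
\item Let $p=2$ and $H\not\subset1+4\Z_2$. Let $f'$ be the number given
by \textup{(c)} for $k(\sqrt{-1})$. If $f'>0$, then $f^\wild=1+f'/2$.
If $f'=0$, then $f^\wild$ is $0$ or $2$ according as the integer
$\nu(a_2)$ of \eqref{eq:nu} is even or odd.
\end{enumerate}
\end{theorem}

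\subsection{Historical background}
Hasse \cite{Hasse} and Iwasawa \cite{Iwasawa} treated prime $m$. Coleman
and McCallum \cite{CM} expressed the ramified components of Weil's
characters at odd primes through Hilbert symbols. They used the stable
reduction of Fermat curves, and Tsushima \cite{Tsushima} later gave an
elementary proof. Miki \cite{Miki} treated any number of Gauss sums when
$m$ is a power of an odd prime. Prapavessi \cite{Prapavessi} treated the
characters ramified only at $2$.

Theorem~\ref{thm:main} recovers these conductors. To our knowledge it is
new at the prime $2$ when $m$ is not a power of $2$, and at every prime
when $k$ does not contain the $m(a)$th roots of unity. Watkins
\cite{Watkins} gives a computational account of these characters.

A gamma function on $\Q_p$ already appears in Coleman's Frobenius
matrices of Fermat curves for odd $p$ \cite{Coleman}. Kashio
\cite{Kashio} recovered much of that formula, up to roots of unity, from
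functional equations and continuity. Our argument also rests on
functional equations, but the quantities it determines are exactly the
roots of unity. Comparing wild ramification by congruences modulo other
primes is a standard device; see \cite{RRV} for hypergeometric motives.
The conductors of Kummer extensions that we need are taken from
\cite{CM,Sharifi,Obus}.

\subsection{Structure of the proof}
The restriction of $J_a$ to inertia is the product of a character of
$p$-power order, its \emph{wild part}, and a character of order prime to
$p$, its \emph{tame part}. A congruence modulo $p$ gives the tame part.
Congruences modulo the other primes show that the wild part depends only
on $a_p$.

The Hasse--Davenport formula for $N$ prime to $p$ then computes the wild
part on each element $[Ns]-N[s]$. These elements and the formula for
$N=p$ generate all of $\fB^0$ at a given $p$-power level, up to index
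two when $p=2$. The log gamma function obeys the same relations, and
this identifies the wild part. The cases are as follows.
\begin{center}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.28\textwidth}>{\raggedright\arraybackslash}p{0.65\textwidth}@{}}
\toprule
Case&Argument\\ \midrule
Tame part&Compare the infinity types of two congruent characters
(Proposition~\ref{prop:tame}).\\ \addlinespace
$p$ odd, $\mu_p\subset k$&Identify the wild part with a Kummer character
(Theorem~\ref{thm:kummer}, Proposition~\ref{prop:odd}).\\ \addlinespace
$p=2$, $H\subset1+4\Z_2$&Factor the wild part into four characters of
distinct depths (Proposition~\ref{prop:two}).\\ \addlinespace
$p=2$, $H\not\subset1+4\Z_2$&Descend from $k(\sqrt{-1})$ and compute one
sign (Proposition~\ref{prop:descent}).\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tame quotient of inertia has order prime to $p$. Hence a nontrivial
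wild part has conductor exponent at least $2$, and that exponent is $f$.
If the wild part is trivial, Proposition~\ref{prop:tame} decides between
$f=0$ and $f=1$. It remains to show that the wild part has conductor
exponent $f^\wild$. The values of $J_a$ on inertia lie in $k$, which
gives (a). Parts (b), (c) and (d) are Propositions~\ref{prop:odd},
\ref{prop:two} and~\ref{prop:descent}.
\end{proof}

\subsection{Odd and even residue characteristic}
Two things change at $p=2$. The relations leave one class undetermined,
detected by the parity of $r(a_2)$. It is represented by $a_0$, whose
Hecke character is classical. Also, a character equal to its inverse
need not be trivial. The descent argument used for odd $p$ is therefore
replaced by a duplication formula over a quadratic extension of finite
fields.

\subsection{Organization of the paper}
Section~\ref{sec:finite} collects the Gauss-sum identities, and
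Section~\ref{sec:reduction} transfers them to inertia.
Sections~\ref{sec:tame} and~\ref{sec:wild} determine the tame and wild
parts. Sections~\ref{sec:conductors} and~\ref{sec:descent} compute
conductors. Section~\ref{sec:applications} contains examples and the
application to root numbers.

\section{Finite-field identities}\label{sec:finite}

For a character $\chi$ of $F^\times$, with $F$ a finite field, put
$g(\chi)=-\sum_{z\ne0}\chi(z)\psi(z)$. Thus $g(1)=1$.

\begin{theorem}[Hasse--Davenport]
For a finite extension $F'/F$,
\begin{equation}\label{eq:lift}
 g(\chi\circ\Nm_{F'/F})=g(\chi)^{[F':F]}.
\end{equation}
If $\xi$ is a character of $F^\times$ of order $N$, then
\begin{equation}\label{eq:mult}
 g(\chi^N)\prod_{j=1}^{N-1}g(\xi^j)
 =\chi(N)^N\prod_{j=0}^{N-1}g(\chi\xi^j).
\end{equation}
\end{theorem}

These are the relations of \cite{DH}; see \cite[\S5]{Ueda} for this
choice of signs. In the next two lemmas $F=\F_Q$ with $Q$ odd,
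$F'=\F_{Q^2}$, and $\eta$ is the quadratic character of $F^\times$,
extended by zero.

\begin{lemma}[Nonsplit duplication]\label{lem:nonsplit}
Let $\chi$ and $\chi_0$ be characters of $F'^\times$ and $F^\times$.
Suppose that $\chi^2=\chi_0\circ\Nm$, that $\chi^{Q-1}$ has order two,
and that $\chi_0(-1)=-1$. Then
$g(\chi)=\chi_0(2)^{-1}g(\chi_0)g(\eta)$.
\end{lemma}

\begin{proof}
If $y\in F'$ is not a square, then $\chi(y^Q)=-\chi(y)$ and
$\psi(y^Q)=\psi(y)$. So the nonsquares contribute nothing, and
\[
 -2g(\chi)=\sum_{z\in F'^\times}\chi_0(\Nm z)\,\psi(\Tr z^2).
\]
There are $1-\eta(T^2-4D)$ elements $z$ with trace $T$ and norm $D$, and
for them $\Tr z^2=T^2-2D$. Put $U=T^2$ and $V=U-4D$. The sum becomes
\[
 \sum_{U\in F,\ D\in F^\times}(1+\eta(U))(1-\eta(V))\,\chi_0(D)\,\psi(U-2D).
\]
Expand the product. The constant term gives $0$. The term $\eta(U)$ gives
$\chi_0(-2)^{-1}g(\eta)g(\chi_0)$. Since $U-2D=V+2D$, the term $-\eta(V)$
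gives $-\chi_0(2)^{-1}g(\eta)g(\chi_0)$. Exchanging $U$ and $V$ negates
$D$ and fixes $U-2D$, so the term $-\eta(UV)$ gives $0$.
\end{proof}

This is the degree-two case of an identity of Dwork and Langlands; see
\cite[Chapter~7]{Langlands} and \cite{KL}.

\begin{lemma}[Stickelberger's evaluation]\label{lem:pure}
Let $\chi\ne1$ be a character of $F'^\times$ trivial on $F^\times$, and
let $z_0\in F'$ satisfy $z_0^{Q-1}=-1$. Then $g(\chi)=-Q\chi(z_0)$.
\end{lemma}

\begin{proof}
The sum of $\psi$ over a coset $zF^\times$ is $Q-1$ if $\Tr z=0$, and
$-1$ otherwise. The only coset of trace zero is $z_0F^\times$.
\end{proof}

\section{Jacobi-sum characters and the elementary reduction}
\label{sec:reduction}

For $a\in\fB^0$ fixed by $G_k$ and $\sigma\in\Gal(k/\Q)$, put
$n_a(\sigma)=\sum n_s\fr{\sigma s}\in\Z$.

\begin{theorem}[Weil, Anderson]\label{thm:hecke}
The function $J_a$ is an algebraic Hecke character of $k$ with values in
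$k$. Its conductor is supported on the primes dividing $m(a)$. For
totally positive $\alpha$ congruent to $1$ modulo the conductor,
\[
 J_a((\alpha))=\alpha^{\theta_a},\qquad
 \theta_a=\sum_{\sigma\in\Gal(k/\Q)}n_a(\sigma)\sigma^{-1}.
\]
\end{theorem}

See \cite[\S2]{Anderson} or \cite[Chapter~0, \S8]{Schappacher}.

Let $\lambda\nmid p$ be a prime of $\overline\Q$. There is a $\lambda$-adic
character of $G_k$ whose value at the arithmetic Frobenius of $\q$ is
$J_a(\q)$. Its values on $I\cap G_k$ are roots of unity in $k$,
independent of $\lambda$, and we denote them by $J_a(w)$. The Artin
conductor of $w\mapsto J_a(w)$ is $f$. By \eqref{eq:lift}, enlarging $k$
composes $J_a$ with the norm. Thus $J_a(w)$ is defined whenever $w\in I$
fixes $a$, and it is multiplicative in $a$. We write $J_a^\wild(w)$ for
its $p$-primary component.

Since $\Sigma(a)=0$, the number $J_a(\q)$ does not depend on the additive
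character. Applying $\sigma\in G_\Q$ to the Gauss sums therefore gives
$J_a(\sigma\q)=\sigma J_a(\q)=J_{\sigma a}(\q)$. In particular $f$ is the
same at all places above $p$, and
\begin{equation}\label{eq:equiv}
 J_{\sigma a}(w)=\sigma J_a(w)\quad(\sigma\in G_\Q),\qquad
 J_a(\sigma w\sigma^{-1})=\sigma J_a(w)\quad(\sigma\in I).
\end{equation}

\begin{lemma}[Removing a primary component]\label{lem:congruence}
Let $\ell$ be a prime. Let $a^{(\ell)}$ be obtained from $a$ by replacing
each $s$ by its prime-to-$\ell$ part. For $\q\nmid\ell\,m(a)$, the numbers
$J_a(\q)$ and $J_{a^{(\ell)}}(\q)$ are congruent units at every prime
above $\ell$.
\end{lemma}

\begin{proof}
The Gauss sums divide powers of $Q$, so they are units above $\ell$. Let
$s$ have an orbit of length $d$, and let its prime-to-$\ell$ part $s_0$
have an orbit of length $d_0\mid d$. Roots of unity of $\ell$-power order
are congruent to $1$. So the Gauss sums of $s$ and $s_0$ over $\F_{Q^d}$
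are congruent. By \eqref{eq:lift}, the latter is the $(d/d_0)$th power of
the Gauss sum of the orbit of $s_0$. The orbit of $s$ covers that of
$s_0$ exactly $d/d_0$ times.
\end{proof}

\begin{corollary}[Reduction to $p$-primary symbols]\label{cor:primary}
If $w\in I$ fixes $a$, then $J_a^\wild(w)=J_{a_p}^\wild(w)$.
\end{corollary}

\begin{proof}
Let $\ell\ne p$ and $\lambda\mid\ell$. By Lemma~\ref{lem:congruence} and
Chebotarev's theorem, the $\lambda$-adic characters of $a$ and
$a^{(\ell)}$ have the same reduction. Hence the root of unity
$J_a(w)/J_{a^{(\ell)}}(w)$ has $\ell$-power order. Apply this successively
to the primes $\ell\ne p$ dividing $m(a)$.
\end{proof}

For $N\ge1$, define an additive map $R_N:\fB\to\fB^0$ by
\[
 R_N[x]=[x]-\sum_{Ny=x}[y]+\sum_{Ny=0}[y].
\]
If $x\in\Q/\Z$ and $\sigma$ fixes $x$, put
$\{X,x\}(\sigma)=\sigma(X^x)/X^x$. This Kummer symbol does not depend on
the choice of the root $X^x$. We use it for $X\in\Q^\times$, and for
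local $X$ when $\sigma\in I$ fixes $X$.

\begin{proposition}[Multiplication formulas]\label{prop:mult}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G_k$ fixes every $y$ with $Ny\in\{0,x\}$, then
$J_{R_N[x]}=\{N,x\}^{-1}$.
\item If $G_k$ fixes $b\in\fB$, then $J_{R_2b}=\{2,\Sigma(b)\}^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to compare values at almost all $\q$. The symbol $\{N,x\}$
takes the value $\omega(N)^{(Q-1)x}$ at Frobenius, so (a) is
\eqref{eq:mult}.

For (b), we may suppose that $b$ is the $Q$-orbit of $x$, of length $d$.
Put $\chi_0=\omega^{-(Q^d-1)x}$ on $\F_{Q^d}^\times$. The preimage of the
orbit under doubling is either two orbits of length $d$ or one of length
$2d$. In the second case the integer $(Q^d-1)\fr x$ is odd, and
Lemma~\ref{lem:nonsplit} applies. In the first case use \eqref{eq:mult}.
Either way the preimage contributes $\chi_0(2)^{-1}g(\chi_0)g(\eta)$,
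formed over $\F_{Q^d}$. By \eqref{eq:lift}, the factor $g(\eta)$ is the
contribution of $d[\frac12]$. Hence the value is
$\chi_0(2)=\omega(2)^{-(Q-1)(x+Qx+\dots+Q^{d-1}x)}$, as required.
\end{proof}

\section{The tame part}\label{sec:tame}

\begin{proposition}[Order of the tame part]\label{prop:tame}
The order of the tame part of $J_a$ is the denominator of $e\tau(a)$.
\end{proposition}

\begin{proof}
Let $\mathfrak P$ be the chosen prime of $\overline\Q$ above $p$, let
$\mathfrak p$ be the prime of $k$ below it, and let $q=p^d$ be the norm of
$\mathfrak p$. Put $a'=\sum n_s[s']$. Take $\alpha\in k$ totally positive,
a unit at $\mathfrak p$, and very close to $1$ at the other primes
dividing $p\,m(a)$. Then
\[
 J_a((\alpha))=\varepsilon(\alpha)\alpha^{\theta_a},\qquad
 J_{a'}((\alpha))=\alpha^{\theta_{a'}}.
\]
Here $\varepsilon$ is the character of the local units that corresponds,
up to inversion, to $J_a$ on inertia. The second equality holds because
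$J_{a'}$ is unramified above $p$. Lemma~\ref{lem:congruence} with $\ell=p$
gives $\varepsilon(\alpha)\equiv\alpha^{\theta_{a'}-\theta_a}
\pmod{\mathfrak P}$. Reduction modulo $\mathfrak P$ kills the wild part
and is injective on the values of the tame part.

If $\sigma$ is outside the decomposition group, then
$\sigma\alpha\equiv1$. For $0\le j<d$, exactly $e$ elements $\sigma$ of
the decomposition group induce the $p^j$th power map on the residue
field. They form the image of $\Z_p^\times\times\{p^j\}$, where the first
factor acts on $s_p$ and the second on $s'$. For a fixed $s$, put
\[
 b_j=\beta(p^{-j}s'),\qquad
 t_j=\text{the mean of }\beta(zs_p+p^{-j}s')\text{ over }z\in\Z_p^\times.
\]
For a sequence $y=(y_j)_{j\in\Z}$ of period $P$, put
$S(y)=(p^P-1)^{-1}\sum_{j=0}^{P-1}p^jy_j$. This does not depend on the
choice of period. We obtain $\varepsilon(\alpha)\equiv\alpha^Z$, where
the integer $Z$ satisfies
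\[
 \frac Z{q-1}=e\sum_sn_s\bigl(S(b)-S(t)\bigr).
\]
The character $\bar\alpha\mapsto\bar\alpha^Z$ of $\F_q^\times$ has order
equal to the denominator of $Z/(q-1)$. It remains to show that
$S(b)-S(t)=\tau(s)$.

This is clear if $s_p=0$. Let $s_p$ have order $p^h>1$. The relation
$\sum_{i=0}^{N-1}\beta(y+i/N)=\beta(Ny)$ gives
\[
 t_j=\frac{b_{j-h}-b_{j-h+1}}{(p-1)p^{h-1}}.
\]
Put $S_i=p^{-i}S\bigl((b_{j-i})_j\bigr)$. Shifting the index in the
definition of $S$ gives $S_i=S_{i-1}-p^{-i}b_{-i}$. Therefore
\[
 S(t)=\frac{pS_h-S_{h-1}}{p-1}
 =S(b)-\sum_{i=1}^{h-1}p^{-i}b_{-i}-\frac{b_{-h}}{(p-1)p^{h-1}}.
\]
Since $b_{-i}=\beta(p^is')$, this is $S(b)-\tau(s)$.
\end{proof}

\section{The wild part}\label{sec:wild}

Fix $n\ge1$, with $n\ge2$ if $p=2$. Put $M=p^{-n}\Z/\Z$ and
$I_n=c^{-1}(1+p^n\Z_p)$. Let $\mathbf p=p$ for odd $p$, and $\mathbf p=4$
for $p=2$. Call a $p$-primary $b\in\fB^0$ \emph{admissible} if $p$ is odd
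or $r(b)$ is even.

\subsection{Generators}

\begin{lemma}[Generation by relations]\label{lem:generation}
The admissible elements supported in $M$ form the group $\mathcal R$
generated by the following elements:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $[Ns]-N[s]$, for $s\in M$ and $N\ge1$ prime to $p$;
\item $R_p[x]$, for $0\ne x\in pM$, with $x\ne\frac12$ if $p=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
These elements are admissible. Let $\mathcal Q$ be the quotient by
$\mathcal R$ of the group of all elements of $\fB$ supported in $M$. Let
$e_h$ be the class of $[p^{-h}]$. By (i), $[Np^{-h}]=Ne_h$ in
$\mathcal Q$, and $p^he_h=0$. Relation (ii) for $x=p^{1-h}$ reads
\[
 e_{h-1}=\sum_{j=0}^{p-1}(1+jp^{h-1})e_h-\sum_{j=1}^{p-1}je_1.
\]
For odd $p$ this says $e_{h-1}=pe_h$, for $2\le h\le n$. So $\mathcal Q$
is generated by $e_n$ and has order at most $p^n$. The surjection
$\Sigma:\mathcal Q\to M$ is therefore bijective.

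For $p=2$ it says $e_{h-1}=(2+2^{h-1})e_h-e_1$, for $3\le h\le n$. So
$\mathcal Q$ is generated by $e_n$ and $e_1$, and has order at most
$2^{n+1}$. The map $(\Sigma,r):\mathcal Q\to M\times\Z/2\Z$ sends $e_n$ to
$(2^{-n},1)$ and $e_1-2^{n-1}e_n$ to $(0,1)$. It is thus bijective.
\end{proof}

\subsection{The log gamma function}
The function $G_p$ is continuous on $\Q_p\setminus\Z_p$. By
\cite{Diamond}, it satisfies
\begin{gather}
 G_p(x+1)=G_p(x)+\log x,\qquad G_p(1-x)=-G_p(x),\label{eq:G1}\\
 G_p(Nx)=(Nx-\tfrac12)\log N+\sum_{j=0}^{N-1}G_p(x+j/N)
 \qquad(Nx\notin\Z_p).\label{eq:G2}
\end{gather}
Logarithms lie in $\mathbf p\Z_p$. So \eqref{eq:G1} and continuity give
\begin{equation}\label{eq:G3}
 G_p(x+z)\equiv G_p(x)\pmod{\mathbf p\Z_p}\qquad(z\in\Z_p).
\end{equation}

Regard $\Phi=(A,B,C)$ as a homomorphism from the $p$-primary elements of
$\fB$ to
\[
 \Lambda=\Q_p/\Z_p\ \oplus\ \Q_p/p\Z_p\ \oplus\ \Q_2/2^{1-n}\Z_2,
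\]
the last summand being omitted for odd $p$. Let $\Lambda_n$ be the
subgroup where $p^nA\in\Z_p$, $p^nB\in\mathbf p\Z_p$ and $p^nC\in\Z_p$.
To an element of $\Lambda_n$ attach the character of $I_n$ given by
\[
 \kappa(A,B,C)=\{X,p^{-n}\},\qquad X=(-1)^{p^nC}\,p^{p^nA}\exp(p^nB),
\]
where the first two exponents are read modulo $p^n$. A change of
representatives multiplies $X$ by a $p^n$th power in $\Q_p^{\rm nr}$. For
$p=2$ this uses that $1+4\Z_2$ consists of squares in $\Q_2^{\rm nr}$.
Hence $\kappa$ is a well-defined homomorphism on $\Lambda_n$.

\begin{lemma}[Functional equations]\label{lem:Phi}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $s\in M$ and $N\ge1$ prime to $p$, the element
$\Phi([Ns]-N[s])$ lies in $\Lambda_n$, and its character is $\{N,Ns\}$.
\item For every $p$-primary $x\notin\{0,\frac12\}$, one has
$\Phi(R_p[x])=(\fr x,0,0)$.
\end{enumerate}
\end{lemma}

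\begin{proof}
For (a), let $s\ne0$, and put $x=\fr s$ and $x'=\fr{Ns}$. The first
coordinate is $v(x)\bigl(x'-Nx+\frac{N-1}2\bigr)$, plus $\frac{1-N}2$ if
$s=\frac12$. It lies in $\Z_p$. Since $j/N\in\Z_p$ and
$\frac12\log N\in p\Z_p$, equations \eqref{eq:G2} and \eqref{eq:G3} give
\[
 G_p(x')-NG_p(x)\equiv Nx\log N\pmod{p\Z_p}.
\]
For $p=2$, write $N\equiv(-1)^\delta\pmod4$. Modulo $2^{1-n}\Z_2$, the
number $C([s])$ is $2^{-n}$ if $s$ has order $2^n$ and numerator $3$
modulo $4$, and is $0$ otherwise. So the third coordinate is $\delta Nx$.
Thus $X$ equals $N^{p^nNx}$, up to a root of unity of order prime to $p$.

For (b), identify $x$ with $\fr x$ and put $y_j=(x+j)/p$ for $0\le j<p$.
Then
\[
 v(y_j)=v(x)-1,\qquad\sum_j(y_j-\tfrac12)=x-\tfrac12,\qquad
 \sum_{j=1}^{p-1}(j/p-\tfrac12)=0.
\]
So the first coordinate is $x-\frac12$ for odd $p$ and $x$ for $p=2$. In
both cases it is $x$ modulo $\Z_p$. The second coordinate vanishes, since
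$G_p(x)=\sum G_p(y_j)$ by \eqref{eq:G2} and $\sum_{j=1}^{p-1}G_p(j/p)=0$
by \eqref{eq:G1}. For $p=2$, the numerators of $x,y_0,y_1$ agree modulo
$4$, and $C([\frac12])=0$. So the third coordinate vanishes.
\end{proof}

\subsection{The Kummer formula}

\begin{theorem}[Wild inertia]\label{thm:kummer}
Let $b$ be admissible and fixed by $I_n$. Then $\Phi(b)\in\Lambda_n$, and
\begin{equation}\label{eq:kummer}
 J_b^\wild=\kappa(\Phi(b))^{-1}\quad\text{on }I_n.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: support in $M$.}
By Lemma~\ref{lem:generation}, it is enough to treat the generators. The
element $[Ns]-N[s]$ is the $p$-primary projection of $R_N[Ns]$, and $I_n$
fixes every term of the latter. By Corollary~\ref{cor:primary} and
Proposition~\ref{prop:mult}(a), its wild part is $\{N,Ns\}^{-1}$. This
agrees with Lemma~\ref{lem:Phi}(a). For $R_p[x]$, compare
Proposition~\ref{prop:mult}(a) with Lemma~\ref{lem:Phi}(b).

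\smallskip\noindent\emph{Step 2: lowering the level.}
Let $p^h$ be the largest order that occurs in $b$, and suppose $h>n$. The
part of $b$ of order $p^h$ is fixed by $1+p^{h-1}\Z_p$. It is therefore
the full preimage, under multiplication by $p$, of an $I_n$-invariant
element $b_1$ supported in order $p^{h-1}$. The element $b+R_pb_1$ is
admissible, is fixed by $I_n$, and has smaller level. Since $\Sigma(b_1)$
is fixed by $I_n$, it lies in $M$. Lemma~\ref{lem:Phi}(b) gives
\[
 \Phi(R_pb_1)=(\Sigma(b_1),0,0)\in\Lambda_n.
\]
By induction on $h$, we have $\Phi(b)\in\Lambda_n$. If $p=2$,
Proposition~\ref{prop:mult}(b) proves \eqref{eq:kummer} for $R_2b_1$, and
the same induction proves it for $b$.

\smallskip\noindent\emph{Step 3: descent for odd $p$.}
Put $\chi=J_b^\wild\kappa(\Phi(b))$. Step~1, with $h$ in place of $n$,
shows that $\chi$ is trivial on $I_h$. So $\chi$ factors through $c$, and
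it is invariant under conjugation by $I$. Choose $\sigma\in I$ with
$c(\sigma)=-1$. Conjugation by $\sigma$ inverts $J_b^\wild$, by
\eqref{eq:equiv}. It also inverts the Kummer character of any element of
$\Q_p^\times$. Hence $\chi=\chi^{-1}$. As $\chi$ has odd order, it is
trivial.
\end{proof}

\section{Conductors of the Kummer characters}\label{sec:conductors}

\subsection{Odd primes}

\begin{theorem}[Coleman--McCallum]\label{thm:CM}
Let $p$ be odd, let $X=p^y(1-p)^z$ with $y\in\Z$ and $z\in\Z_p$, and put
$w=\min\{v(y),v(z)+1\}$. The conductor exponent of $\{X,p^{-n}\}$ over
$\Q_p(\mu_{p^n})$ is
\[
 \begin{cases}
 p^{n-1}(p+1),&w=0,\\
 2p^{n-w},&1\le w<n,\ v(y-pz)=w,\\
 p^{n-w-1}(p+1),&1\le w<n,\ v(y-pz)>w,\\
 2,&w=n=v(z)+1,\\
 0,&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

This is proved in \cite{CM}, and again in \cite{Sharifi}.

\begin{proposition}[The wild conductor for odd $p$]\label{prop:odd}
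In case \textup{(b)} of Theorem~\ref{thm:main}, the wild part has
conductor exponent $f^\wild$.
\end{proposition}

\begin{proof}
Here $I\cap G_k=I_n$. By Corollary~\ref{cor:primary} and
Theorem~\ref{thm:kummer}, we may apply Theorem~\ref{thm:CM} with
$y\equiv p^nA\pmod{p^n}$ and $z=p^nB/\log(1-p)$. The number $-pz$ is
$p^nB$ times a unit congruent to $1$ modulo $p$. If $h>0$, it follows
that $w=n-h$, and that $v(y-pz)=w$ exactly when $v(A+B)=-h$. If $h\le0$,
then $w\ge n$, and $v(z)+1=n$ exactly when $v(B)=0$.
\end{proof}

\subsection{The prime two}
Let $p=2$, put $i=\sqrt{-1}$ and $K_j=\Q_2^{\rm nr}(\mu_{2^j})$, and let
$I^u$ be the upper ramification filtration of $I$. By
\cite[Chapter~IV]{Serre},
\begin{equation}\label{eq:cyc}
 c(I^u)=1+2^{\lceil u\rceil}\Z_2\qquad(u>0).
\end{equation}
The \emph{depth} of a nontrivial character of $I_n$ of $2$-power order is
the largest $u$ for which it is nontrivial on $I^u\cap I_n$. Its conductor
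exponent is $1+\psi_n(u)$, where $\psi_n$ is the Herbrand function of
$K_n/K_1$. From \eqref{eq:cyc},
\begin{equation}\label{eq:herbrand}
 1+\psi_n(u)=2^j(1+u-j),\qquad j=\min\{\lfloor u\rfloor,n-1\}.
\end{equation}

We use two cases of \cite[Proposition~4.2(i)]{Obus}. Let $d\ge1$.
\begin{enumerate}[label=(O\arabic*)]
\item The largest upper break of $K_{\max\{2,d\}}((1+i)^{1/2^d})/K_2$ is
$2d+2$.
\item If $y\in K_1$ and $v(y-1)=1$, then the largest upper break of
$K_d(y^{1/2^d})/K_1$ is $d$.
\end{enumerate}

\begin{lemma}[Depths of the basic characters]\label{lem:depths}
Let $1\le d\le n-1$. On $I_n$, the characters $\{1+i,2^{-d}\}$,
$\{\sqrt5,2^{-d}\}$ and $J_{a_0}$ have depths $d+\frac32$, $d$ and
$\frac32$, respectively.
\end{lemma}

\begin{proof}
Let $u>1$ be nonintegral, and let $L/K_2$ be a finite Galois extension
with largest upper break $\psi_2(u)=2u-1$. Then $I^u$ acts nontrivially
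on $L$, and $I^{u'}$ acts trivially for $u'>u$. By \eqref{eq:cyc}, we have
$c(I^u)=c(I^{u'})$ for $u'$ slightly larger than $u$. Hence
$I^u=(I^u\cap I_n)I^{u'}$, and $I^u\cap I_n$ acts nontrivially on $L$.

With (O1) and $u=d+\frac32$, this gives the first depth. Up to complex
conjugation, $J_{a_0}$ sends a prime of $\Q(i)$ to its generator congruent
to $1$ modulo $2+2i$; see \cite[Chapters~9 and~18]{IR}. Its conductor
exponent is $3$, so its break over $K_2$ is $2=\psi_2(\frac32)$. This
gives the third depth.

Both $\sqrt5$ and $-\sqrt5$ lie in $K_1$ and satisfy the hypothesis of
(O2), because $(\pm\sqrt5-1)/2$ is a unit. So the characters
$\{\pm\sqrt5,2^{-d}\}$ are nontrivial on $I^d$ and trivial on $I^{u'}$ for
$u'>d$. By \eqref{eq:cyc}, the character $\{-1,2^{-d}\}$ has order two on
$I^d$, with kernel $(I^d\cap I_n)I^{d+1/2}$. Suppose that
$\{\sqrt5,2^{-d}\}$ were trivial on $I^d\cap I_n$. On $I^d$ it would then
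equal $1$ or $\{-1,2^{-d}\}$. One of $\{\pm\sqrt5,2^{-d}\}$ would be
trivial on $I^d$, a contradiction.
\end{proof}

\begin{proposition}[The wild conductor for $H\subset1+4\Z_2$]\label{prop:two}
In case \textup{(c)} of Theorem~\ref{thm:main}, the wild part has
conductor exponent $f^\wild$.
\end{proposition}

\begin{proof}
Since $r(a_0)=1$, the element $a_2-\epsilon a_0$ is admissible. It is
fixed by $I_n$. Use Corollary~\ref{cor:primary},
Theorem~\ref{thm:kummer}, and the identities $-1=i^2$ and
$2=i^{-1}(1+i)^2$. They give
\[
 J_a^\wild=J_{a_0}^{\,\epsilon}\cdot
 \Bigl(\{i,2C-A\}\,\{1+i,2A\}\,\{\exp(2^nB),2^{-n}\}\Bigr)^{-1}.
\]
The character $\{i,2C-A\}$ is the action on a root of unity of order
$2^{2-v(2C-A)}$. It is nontrivial on $I_n$ exactly when
$v(2C-A)\le1-n$. Its depth is then $1-v(2C-A)$, which is $n$ or $n+1$.

The character $\{1+i,2A\}$ is trivial if $v(A)\ge-1$. Otherwise it is an
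odd power of $\{1+i,2^{-d}\}$ with $d=-1-v(A)$, and its depth is
$\frac12-v(A)$.

Since $v(\log5)=2$, the last character is trivial if $v(B)\ge1$.
Otherwise it is an odd power of $\{\sqrt5,2^{-d}\}$ with
$d=1-v(B)\le n-1$, and its depth is $d$.

Thus the depths that can occur are an integer at least $n$, a half-integer
at least $\frac52$, an integer at most $n-1$, and $\frac32$. They are
distinct, so the product has the largest of them as its depth. Now apply
\eqref{eq:herbrand}.
\end{proof}

\section{The prime two: descent from $k(\sqrt{-1})$}\label{sec:descent}

Let $p=2$ and $H\not\subset1+4\Z_2$. Choose $w\in I\cap G_k$ such that
$c=c(w)$ satisfies $c\equiv3\pmod4$ and $c\ne-1$. Put $t=v(c+1)\ge2$. Put
$\delta=1$ if $t=2$, and $\delta=0$ otherwise, so that
$w(\sqrt2)=(-1)^\delta\sqrt2$. The orbits of $c$ on elements of order
$2^j$ have length $2$ for $2\le j\le t+1$, and length $2^{j-t}$ for
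$j\ge t+1$.

Let $b\in\fB^0$ be $2$-primary and fixed by $w$. For $j\ge2$, let $N_j$
be the sum of the coefficients of $b$ at elements of order $2^j$, divided
by the orbit length. Put
\begin{equation}\label{eq:nu}
 \nu(b)=\frac12\Bigl(n_{1/2}-\sum_{j>t}N_j\Bigr)+\sum_{j=2}^{t-1}N_j
 +\sum_{j\ge t+2}\bigl(1+(j-t-1)\delta\bigr)N_j.
\end{equation}

\begin{lemma}[The remaining sign]\label{lem:sign}
If $r(b)$ is even, then $\nu(b)\in\Z$ and $J_b(w)=(-1)^{\nu(b)}$.
\end{lemma}

\begin{proof}
Write $o_j$ for the sum of the symbols in an orbit of elements of order
$2^j$. We evaluate $J$ at $w$ on each type of orbit. The norm character is
trivial on inertia.

First, $J_{2[1/2]}(\q)=(-1)^{(Q-1)/2}Q$. Hence $J_{2[1/2]}(w)=-1$.

Next let $2\le j\le t$, so that $o_j=[s]+[-s]$. If $Q\equiv1\pmod{2^j}$,
then $J_{o_j}(\q)=(-1)^{(Q-1)/2^j}Q$. If $Q\equiv-1\pmod{2^j}$, then
Lemma~\ref{lem:pure} gives $J_{o_j}(\q)=-(-1)^{(Q+1)/2^j}Q$. By
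Chebotarev's theorem, $J_{o_j}(w)=-(-1)^{(c+1)/2^j}$. This is $-1$ for
$j<t$ and $1$ for $j=t$.

For $j=t+1$, we have $\Sigma(o_j)=(c+1)s=\frac12$. The number
$y=J_{o_{t+1}+[1/2]}(w)$ is a root of unity in a subfield of
$\Q(\mu_{2^\infty})$ fixed by $w$. So $y=\pm1$. The orbits $o_{t+1}$ are
Galois conjugate, so by \eqref{eq:equiv} the value $y$ is the same for all
of them.

For $j\ge t+2$, the orbit $o_j$ is the full preimage under doubling of an
orbit $o_{j-1}$. Thus
\[
 o_j=o_{j-1}+2^{j-1-t}[\tfrac12]-R_2o_{j-1},
\]
and $\Sigma(o_j)=\frac12$ by induction. Proposition~\ref{prop:mult}(b)
gives $J_{R_2o_{j-1}}(w)=(-1)^\delta$. The term $2^{j-1-t}[\frac12]$
contributes $-1$ for $j=t+2$, and $1$ for larger $j$. Hence
\[
 J_{o_j+[1/2]}(w)=y\,(-1)^{1+(j-t-1)\delta}\qquad(j\ge t+2).
\]

Put $N=\sum_{j>t}N_j$. Since $\Sigma(b)=0$, we have
$N\equiv n_{1/2}\pmod2$. The orbits $o_j$ have even length, so
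$n_{1/2}\equiv r(b)\equiv0\pmod2$. Write $b$ as a combination of the $o_j$
with $j\le t$, the $o_j+[\frac12]$ with $j>t$, and the remainder
$(n_{1/2}-N)[\frac12]$. The factor $y^N$ is $1$, and the other factors
multiply to $(-1)^{\nu(b)}$.
\end{proof}

\begin{proposition}[The wild conductor for $H\not\subset1+4\Z_2$]
\label{prop:descent}
In case \textup{(d)} of Theorem~\ref{thm:main}, the wild part has
conductor exponent $f^\wild$.
\end{proposition}

\begin{proof}
For $0<u\le2$, equation \eqref{eq:cyc} gives $c(I^u)H=\Z_2^\times$. In
this range the upper filtration of the completion of $k$ is therefore
$I^u\cap G_k$. It follows that $k(i)/k$ is ramified at our place, with
break $1$.

Let $\chi$ be the wild part over $k$. By Proposition~\ref{prop:two}, its
restriction to $k(i)$ has conductor exponent $f'$. If $\chi$ has break
$u>1$, then the restriction has break $2u-1$, so $f'=2u$. If $\chi$ has
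break $1$, then $f'\in\{0,2\}$. Thus $\chi$ has conductor exponent
$1+f'/2$ whenever $f'>0$.

Suppose $f'=0$. Then $\chi$ is either trivial or the character of
$k(i)/k$, whose conductor exponent is $2$. These are distinguished by
$\chi(w)$. Also $r(a_2)$ is even, since otherwise the depth over $k(i)$
would be at least $\frac32$. Corollary~\ref{cor:primary} and
Lemma~\ref{lem:sign} give $\chi(w)=(-1)^{\nu(a_2)}$.
\end{proof}

\section{Examples and root numbers}\label{sec:applications}

\subsection{Two examples}
Let $k=\Q(\mu_{12})$ and
$a=[\frac16]+[\frac5{12}]-[\frac14]-[\frac13]$. At $2$ we have $n=2$,
$\epsilon=1$ and $a_2-a_0=2[\frac34]-2[\frac14]$. So $A=-2$, $C=\frac12$,
and $B=-4G_2(\frac14)$ is a unit. Hence $u=\frac32$ and $f=3$. At $3$ we
have $a_3=2[\frac23]-[\frac13]$. So $A=-\frac12$, and $B=-3G_3(\frac13)$
is a unit. Hence $f=2$. The conductor is $\mathfrak p_2^3\mathfrak p_3^2$.

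Let $k=\Q(\sqrt{-2})$ and $a=[\frac18]+[\frac38]+[\frac12]$. Over
$\Q(\mu_8)$ we have $n=3$, $A=\frac12$ and $C=\frac18$. Hence $u=3$ and
$f'=8$, so $f=5$. This agrees with the conductor $256$ of the elliptic
curves over $\Q$ with complex multiplication by $\Z[\sqrt{-2}]$ and good
reduction outside $2$.

\subsection{Root numbers}
Root numbers of Jacobi-sum characters at odd prime-power level were
computed by Gross and Rohrlich \cite{GR}, Rohrlich \cite{Rohrlich} and Shu
\cite{Shu}. When the level has two or more prime factors, they can be read
off from the conductor.

\begin{corollary}[Root numbers in odd weight]
Let $K=\Q(\zeta)$ with $\zeta=e^{2\pi i/m}$, where $m\not\equiv2\pmod4$ and
$m$ is not a prime power. Let $K^+$ be the real subfield, and let
$\sigma_j$ send $\zeta$ to $\zeta^j$. Suppose that $G_K$ fixes
$a\in\fB^0$ and that $r=r(a)$ is odd. Then the root number of $J_a$ is
\[
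 \prod_{\substack{0<j<m/2\\(j,m)=1}}
 \operatorname{sgn}\bigl(2n_a(\sigma_j^{-1})-r\bigr)\cdot
 \prod_{\mathfrak p=\bar{\mathfrak p}}(-1)^{f_{\mathfrak p}+d_{\mathfrak p}}.
\]
Here $f_{\mathfrak p}$ is given by Theorem~\ref{thm:main}, and
$d_{\mathfrak p}$ is the exponent of the different of $K/\Q$.
\end{corollary}

\begin{proof}
The element $\vartheta=\zeta-\zeta^{-1}$ is a unit, so $K/K^+$ is
unramified at every finite place. Let $\chi$ be the unitary idele class
character attached to $J_a$. Since
$J_a(\q)J_a(\bar\q)=(\Nm\q)^r$, it is trivial on norms to $K^+$. At the
place $\sigma_j$ it is $(z/|z|)^{\pm m_j}$, where
$m_j=2n_a(\sigma_j^{-1})-r$ is odd and the sign is independent of $j$. So
$\chi$ restricts to the quadratic character of $K/K^+$.

Compute the local constants with the additive character
$x\mapsto\psi_\Q(\Tr(\vartheta x))$, where $\psi_\Q$ is the standard
character of the adeles of $\Q$. It is trivial on the adeles of $K^+$. We
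use the standard rules for inversion and unramified twists
\cite{Tate}, \cite[\S2]{Ueda}.

Two conjugate finite places carry mutually inverse multiplicative and
additive characters, and together contribute $1$. If
$\mathfrak p=\bar{\mathfrak p}$, then $\chi_{\mathfrak p}$ is the
unramified quadratic twist of a character trivial on the completion of
$K^+$. That character has local constant $1$, by the theorem of
Fr\"ohlich and Queyrut \cite{FQ}. The twist multiplies it by
$(-1)^{f_{\mathfrak p}+d_{\mathfrak p}}$.

For $0<j<m/2$, the number $\sigma_j\vartheta$ is a positive multiple of
$i$. The constant at $\sigma_j$ is therefore $\pm\operatorname{sgn}(m_j)$,
with a sign independent of $j$. There is an even number $\varphi(m)/2$ of
these places, so that sign cancels.
\end{proof}

\end{document}
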